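\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\ep}{\varepsilon}

\title{A short proof of the asymptotic in Waring's problem over function fields beyond twice the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hase-Liu's asymptotic formula for sums of $n>2d$ $d$th powers in $\F_q[T]$, in characteristic greater than $(d-1)^2$. The error term saves a power, and the lower bound required of $q$ is smaller than before: $q>(d-1)^2d^{4d/(n-2d)}$ suffices.

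The only geometric computation is the rank of one Jacobian matrix. It shows that a functional with a large singular locus is supported on a small divisor. A bound for the $2d$th moment, obtained from B\'ezout's inequality, then takes the place of the parameter spaces and intersection theory in the original proof.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hardy--Littlewood asymptotic formula for the number of ways to write an integer as a sum of $n$ $d$th powers is known once $n$ is roughly $d^2$ \cite{Bourgain}. This rests on the main conjecture in Vinogradov's mean value theorem \cite{BDG,Wooley}.

Over $\F_q[T]$, the circle method was applied to Waring's problem by Kubota \cite{Kubota}, Liu and Wooley \cite{LiuWooley}, and Yamagishi \cite{Yamagishi}. Pugin \cite{Pugin} proposed viewing the minor arc sums as complete sums over $\F_q$, whose size is governed by a singular locus. Sawin \cite{Sawin} bounded the dimension of this locus and obtained the asymptotic in about $4d$ variables, for large $q$ and large characteristic. Hase-Liu \cite{HLWaring} then reached the range $n>2d$ and showed that it cannot be extended in general. The purpose of this paper is to give a much shorter proof of his asymptotic formula.

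Let $p$ be the characteristic of $\F_q$, and let $P_j=H^0(\PP^1,\OO(j\infty))$ be the space of polynomials in $T$ of degree at most $j$. Given $f\in P_{de}$, we wish to estimate
\[N_{e,n}(f)=\#\{(a_1,\ldots,a_n)\in P_e^n\colon a_1^d+\cdots+a_n^d=f\}.\]
For a closed point $v$ of $\PP^1$, let $\OO_v$ be the completed local ring and $\mm_v$ its maximal ideal. Put $f_v=f$ for $v\ne\infty$ and $f_\infty=T^{-de}f$. The local factor at $v$ is $\ell_v(f)=\lim_{m\to\infty}\ell_v^{(m)}(f)$, where
\[\ell_v^{(m)}(f)=q^{-m(n-1)\deg v}\,\#\{b\in(\OO_v/\mm_v^m)^n\colon b_1^d+\cdots+b_n^d=f_v\}.\]
These are the factors of \cite[Problem 1.1]{Sawin}. As in \cite{HLWaring}, we index the finite ones by monic irreducible polynomials $\pi$ and call the remaining one $\ell_{\infty,e}(f)$.

\begin{thm}\label{thm:main}
Let $d\ge3$ and $n>2d$, and assume that
\begin{equation}\label{eq:hyp}
p>(d-1)^2\text{ and }q>(d-1)^2d^{\frac{4d}{n-2d}}.
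\end{equation}
For some $\theta=\theta(q,d,n)>0$, all $e\ge1$, and all $f\in P_{de}$, we have
\[N_{e,n}(f)=q^{e(n-d)+n-1}\ell_{\infty,e}(f)\prod_{\pi}\ell_\pi(f)+O_{q,d,n}\left(q^{e(n-d)+n-1-\theta e}\right).\]
\end{thm}

This contains \cite[Theorem 1]{HLWaring}, which has the same conclusion and the same hypothesis on $p$, and assumes
\[q>(d-1)^{\frac{2n}{n-2d}}A_d^{\frac4{n-2d}}=(d-1)^2\left((d-1)^dA_d\right)^{\frac4{n-2d}}\text{ with }A_d=\frac{12}5d\cdot100^d.\]
Indeed, \eqref{eq:hyp} is this condition with $A_d$ replaced by $(d/(d-1))^d\le27/8$. When $n\ge(2+\ep)d$, any $q\ge d^{2+4/\ep}$ is large enough.

We keep the framework of \cite{Sawin,HLWaring}: the frequencies are functionals $\alpha\in P_{de}^\vee$, and they are described by the divisors on $\PP^1$ that support them. From \cite{HLWaring} we also take the ideas of grouping the $\alpha$ by the codimension $h$ of their singular loci (which is credited there to Sawin as well), of splitting at $h=e/2$, and of counting supports with an Euler product. No result of either paper is assumed. Our outside inputs are the Lang--Weil estimate, the point count that comes from B\'ezout's inequality, and the bound for complete sums of arbitrary forms that is also quoted in \cite{HLWaring} (Theorem \ref{thm:complete} below).

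The proof is shorter for two reasons. First, we describe a singular point $a$ by expanding $\alpha$ in Taylor coefficients at the roots of $a$. One Jacobian calculation shows that these expansions can hardly move. It follows that, if $h\le e$, then $\alpha$ is supported on a divisor $\sum m_i[x_i]$ over $\overline{\F}_q$ with
\begin{equation}\label{eq:intro}
\sum_i(m_i+1)\le dh.
\end{equation}
The left side is the number of parameters in such a functional. This one inequality replaces the auxiliary section, the stratification by joint multiplicities, and the case analysis of \cite[Sections 3--4]{HLWaring}. The Jacobian calculation plays the role of Sawin's tangent space bound \cite[Lemma 4.7]{Sawin}. In characteristic zero it is familiar from confluent Prony systems \cite{BatenkovYomdin}, and the expansions themselves are the generalized additive decompositions of binary forms \cite{IarrobinoKanev}.

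Second, we never bound the degree of a family of functionals, which is the task of \cite[Section 5]{HLWaring}. We instead fix $e$ and let the field grow, so that degrees are irrelevant. Then \eqref{eq:intro} shows that the variety
\[a_1^d+\cdots+a_d^d=b_1^d+\cdots+b_d^d\]
in $P_e^{2d}$ has the expected dimension. (This way of reading off a dimension from the circle method is used in \cite{Pugin,BrowningVishe}.) The variety is cut out by $de+1$ equations of degree $d$, so B\'ezout's inequality bounds its number of points over the original field. The resulting mean value estimate handles all $\alpha$ with $h>e/2$, just as Hua's lemma handles the classical minor arcs.

Section \ref{sec:reduction} sets up the circle method and states the minor arc estimate. Section \ref{sec:supports} proves \eqref{eq:intro}, and Section \ref{sec:minor} deduces the minor arc estimate from it. Section \ref{sec:end} evaluates the major arcs and proves Theorem \ref{thm:main}.

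\section{The circle method setup}\label{sec:reduction}

From now on we assume the hypotheses of Theorem \ref{thm:main}. Note that $p>d$. Put
\[\rho=\frac{d-1}{\sqrt q}\text{ and }\lambda=d^{2d}\rho^{n-2d}.\]
The condition on $q$ in \eqref{eq:hyp} says exactly that $\lambda<1$, and it implies $\rho<1$. We regard $P_j$ and $P_j^\vee$ as affine spaces. Unless stated otherwise, sums run over their $\F_q$-points, while dimensions and divisors are taken over $k=\overline{\F}_q$.

Let $\psi$ be a non-trivial additive character of $\F_q$, and define the normalized sum
\[S(\alpha)=q^{-(e+1)}\sum_{a\in P_e}\psi(\alpha(a^d))\text{ for }\alpha\in P_{de}^\vee.\]
Orthogonality of characters gives
\begin{equation}\label{eq:circle}
N_{e,n}(f)=q^{e(n-d)+n-1}\sum_{\alpha\in P_{de}^\vee}S(\alpha)^n\psi(-\alpha(f)).
\end{equation}

We use the following general estimate. It combines Deligne's theory of weights with a vanishing theorem of Katz \cite{Katz} and Betti number bounds of Wan and Zhang \cite{WanZhang}.

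\begin{thm}[{\cite[Theorem 7]{HLBirch}}]\label{thm:complete}
Let $\F_Q$ be a finite field with $Q>(d-1)^2$ whose characteristic does not divide $d$, and let $\chi$ be a non-trivial additive character of $\F_Q$. Let $F$ be a form of degree $d$ in $N\ge1$ variables over $\F_Q$, and let $h$ be the codimension in $\A^N$ of the common zero locus of its partial derivatives. Then
\[\Bigl|Q^{-N}\sum_{x\in\F_Q^N}\chi(F(x))\Bigr|\le\frac{\left((d-1)/\sqrt Q\right)^h}{1-(d-1)/\sqrt Q}.\]
\end{thm}

The inequality also holds trivially for $F=0$, where $h=0$. For $F(a)=\alpha(a^d)$, the zero locus in question is
\[\Sing_\alpha=\{a\in P_e\colon\alpha(a^{d-1}P_e)=0\}.\]
Writing $h(\alpha)=\codim_{P_e}\Sing_\alpha$, we obtain
\begin{equation}\label{eq:pointwise}
|S(\alpha)|\le\frac{\rho^{h(\alpha)}}{1-\rho}.
\end{equation}

For an effective divisor $Z$ on $\PP^1$, let $P_j(-Z)\subset P_j$ be the space of sections vanishing on $Z$. We will repeatedly use polynomial interpolation in the form
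\begin{equation}\label{eq:interpolation}
\codim_{P_j}P_j(-Z)=\deg Z\text{ whenever }\deg Z\le j+1.
\end{equation}
We say that $Z$ \emph{supports} $\alpha$ if $\alpha$ vanishes on $P_{de}(-Z)$, and we write $\deg(\alpha)$ for the least degree of a support. The next lemma is essentially \cite[Lemma 13]{HLGenus}.

\begin{lem}\label{lem:unique}
Let $\alpha\in P_{de}^\vee(\F_q)$ satisfy $\deg(\alpha)\le de/2$, and let $Z_\alpha$ be a support of least degree. Then $Z_\alpha\le Z$ for every support $Z$ of degree at most $de/2$, and $Z_\alpha$ is defined over $\F_q$.
\end{lem}

\begin{proof}
The spaces $P_{de}(-Z_\alpha)$ and $P_{de}(-Z)$ intersect in $P_{de}(-\max(Z_\alpha,Z))$. Counting dimensions with \eqref{eq:interpolation}, we find that their sum is all of $P_{de}(-\min(Z_\alpha,Z))$. So $\min(Z_\alpha,Z)$ supports $\alpha$, and minimality gives $Z_\alpha\le Z$. For the last claim, take $Z$ to be the Frobenius conjugate of $Z_\alpha$.
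\end{proof}

The \emph{major arcs} are the $\alpha$ with $\deg(\alpha)\le e$, and the \emph{minor arcs} are the others. The following estimate will control both the minor arcs and the tail of the singular series.

\begin{prop}\label{prop:tail}
For all integers $1\le B\le e$, we have
\[\sum_{\substack{\alpha\in P_{de}^\vee\\\deg(\alpha)>B}}|S(\alpha)|^n\ll_{q,d,n}\lambda^{B/d}.\]
\end{prop}

\section{Supports and the singular locus}\label{sec:supports}

In this section everything is over $k$. If $Z=\sum_{i=1}^sm_i[x_i]$ with distinct points $x_i$ and all $m_i\ge1$, define its \emph{weight} by
\[w(Z)=\sum_{i=1}^s(m_i+1).\]

\begin{prop}\label{prop:support}
Every $\alpha\in P_{de}^\vee(k)$ with $h(\alpha)\le e$ has a support $Z$ with $w(Z)\le d\,h(\alpha)$.
\end{prop}

\subsection{A Jacobian calculation}

For $x\in k$, let $\delta_x^j\in P_{de}^\vee$ send a polynomial to the coefficient of $(T-x)^j$ in its Taylor expansion at $x$. Since $\delta_x^j(T^l)=\binom ljx^{l-j}$, we have in every characteristic
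\[\frac{\partial}{\partial x}\delta_x^j=(j+1)\delta_x^{j+1}.\]
Given a possibly empty tuple $\bfm=(m_1,\ldots,m_s)$ of positive integers, consider the morphism
\[\Phi_\bfm\colon U_\bfm\to P_{de}^\vee,\qquad(x_i,c_{ij})\mapsto\sum_{i=1}^s\sum_{j=0}^{m_i-1}c_{ij}\delta_{x_i}^j.\]
Here $U_\bfm\subset\A^{\sum(m_i+1)}$ is the open set on which the $x_i$ are distinct and every $c_{i,m_i-1}$ is non-zero. Put $\ep(m)=1$ if $p\mid m$, and $\ep(m)=0$ otherwise.

\begin{lem}\label{lem:jacobian}
If $\sum(m_i+1)\le de+1$, then every fiber of $\Phi_\bfm$ has dimension at most $\sum\ep(m_i)$.
\end{lem}

\begin{proof}
The partial derivatives of $\Phi_\bfm$ are
\[\frac{\partial\Phi_\bfm}{\partial c_{ij}}=\delta_{x_i}^j\text{ and }\frac{\partial\Phi_\bfm}{\partial x_i}=m_ic_{i,m_i-1}\delta_{x_i}^{m_i}+\sum_{j=1}^{m_i-1}jc_{i,j-1}\delta_{x_i}^j.\]
By \eqref{eq:interpolation} for the divisor $\sum(m_i+1)[x_i]$, the functionals $\delta_{x_i}^j$ with $1\le i\le s$ and $0\le j\le m_i$ are linearly independent. So at every point of $U_\bfm$ the differential has rank $\sum(m_i+1-\ep(m_i))$. Its kernel, which is the tangent space to the fiber, has dimension $\sum\ep(m_i)$.
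\end{proof}

\subsection{Finding a support of small weight}

Put $r(m)=\lceil m/(d-1)\rceil$. The full strength of the hypothesis on $p$ is needed only for the inequality
\begin{equation}\label{eq:numerical}
m+1\le d\bigl(r(m)-\ep(m)\bigr)\text{ for all }m\ge1.
\end{equation}
To check it, write $r=r(m)$. If $p\nmid m$, then $m+1\le(d-1)r+1\le dr$. If $p\mid m$, then $m>(d-1)^2$, so $r\ge d$ and
\[m\le(d-1)r\le d(r-1).\]
Equality throughout would force $r=d$ and $m=d(d-1)$, which is not divisible by the prime $p>d$. Hence $m+1\le d(r-1)$.

\begin{proof}[Proof of Proposition \ref{prop:support}]
Let $h=h(\alpha)$, and let $C$ be an irreducible component of $\Sing_\alpha$ of dimension $e+1-h\ge1$. Viewing $P_j$ as the space of binary forms of degree $j$, we see that the proposition is invariant under $\mathrm{GL}_2(k)$. We may therefore assume that some element of $C$ does not vanish at $\infty$, that is, has degree exactly $e$. As $C$ is a cone, the set $M$ of monic polynomials of degree $e$ in $C$ then has dimension $e-h$.

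Let $a\in M$. The functional $\alpha$ vanishes on $a^{d-1}P_e$, which is the common kernel of the $\delta_x^j$ with $j<(d-1)\ord_x(a)$. So $\alpha$ is a linear combination of these $\delta_x^j$. In other words, $\alpha=\Phi_\bfm(x_i,c_{ij})$ for some $\bfm$ and some point of $U_\bfm$ with $m_i\le(d-1)\ord_{x_i}(a)$ for all $i$. These inequalities say that
\begin{equation}\label{eq:factor}
a=u\prod_i(T-x_i)^{r(m_i)}\text{ with $u$ monic of degree }e-\sum_ir(m_i).
\end{equation}

Thus $M$ is covered by the images of the morphisms
\[\Phi_\bfm^{-1}(\alpha)\times\A^{e-\sum r(m_i)}\to P_e\]
defined by \eqref{eq:factor}, where $\bfm$ runs over the finitely many tuples with $\sum r(m_i)\le e$. By \eqref{eq:numerical}, these tuples satisfy $\sum(m_i+1)\le de$, so Lemma \ref{lem:jacobian} applies to them. Comparing dimensions, we find a tuple $\bfm$ with $\Phi_\bfm^{-1}(\alpha)$ non-empty and
\[e-h\le\sum_i\ep(m_i)+e-\sum_ir(m_i).\]
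Any point of $\Phi_\bfm^{-1}(\alpha)$ gives a support $Z=\sum m_i[x_i]$ of $\alpha$, and \eqref{eq:numerical} yields
\[w(Z)\le d\sum_i\bigl(r(m_i)-\ep(m_i)\bigr)\le dh.\qedhere\]
\end{proof}

\section{Bounding the minor arcs}\label{sec:minor}

We draw two consequences from Proposition \ref{prop:support} and combine them to prove Proposition \ref{prop:tail}.

\subsection{Counting functionals of small codimension}

\begin{lem}\label{lem:count}
For $0\le h\le e/2$, the number of $\alpha\in P_{de}^\vee(\F_q)$ with $h(\alpha)=h$ is $O_{q,d}\bigl((d/\rho)^{2dh}\bigr)$.
\end{lem}

\begin{proof}
Such an $\alpha$ has a support $Z$ with $\deg Z\le w(Z)\le dh\le de/2$. By Lemma \ref{lem:unique}, the support $Z_\alpha$ is defined over $\F_q$ and has $w(Z_\alpha)\le w(Z)\le dh$. A divisor $Z$ over $\F_q$ supports at most $q^{\deg Z}$ elements of $P_{de}^\vee(\F_q)$. So, with $t=(\rho/d)^2<1/q$, the number we want is at most
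\[t^{-dh}\sum_{Z\text{ over }\F_q}q^{\deg Z}t^{w(Z)}=t^{-dh}\prod_v\Bigl(1+t^{\deg v}\sum_{m\ge1}(qt)^{m\deg v}\Bigr),\]
where $v$ runs over the closed points of $\PP^1$. Each factor is at most $1+t^{\deg v}/(1-qt)$, and there are at most $q^j+1$ closed points of degree $j$. Hence the product converges to a constant depending only on $q$ and $d$.
\end{proof}

\subsection{A mean value estimate}

We need two standard facts about an algebraic set $V\subset\A^N$ over $\F_q$. Let $\F_Q$ range over the finite extensions of $\F_q$, and let $D\ge0$ be an integer.
\begin{enumerate}
\item[(i)] We have $\#V(\F_Q)=O_V(Q^D)$ if and only if $\dim V\le D$. This follows from the Lang--Weil estimate \cite{LangWeil}.
\item[(ii)] If $\dim V\le D$ and $V$ is cut out by $r$ equations of degree $d$, then $\#V(\F_q)\le d^rq^D$. Indeed, the degrees of the irreducible components of $V$ sum to at most $d^r$ by B\'ezout's inequality \cite[Theorem 1.1]{LachaudRolland}, and $\#V(\F_q)$ is at most this sum times $q^{\dim V}$ \cite[Lemma 2.1]{CafureMatera}.
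\end{enumerate}

\begin{lem}\label{lem:moment}
We have $\displaystyle\sum_{\alpha\in P_{de}^\vee}|S(\alpha)|^{2d}\le d^{de+1}$.
\end{lem}

\begin{proof}
We first claim that, for $0\le h\le e+1$, the $\alpha\in P_{de}^\vee(k)$ with $h(\alpha)=h$ lie in an algebraic set over $\F_q$ of dimension at most $dh$. For $h=e+1$, the whole space will do. For $h\le e$, Proposition \ref{prop:support} places them in the projections to $P_{de}^\vee$ of the finitely many closed sets
\[\Bigl\{(x_1,\ldots,x_s,\alpha)\in(\PP^1)^s\times P_{de}^\vee\colon\sum m_i[x_i]\text{ supports }\alpha\Bigr\}\text{ with }\sum(m_i+1)\le dh.\]
The fibers of such a set over $(\PP^1)^s$ are vector spaces of dimension $\sum m_i$. Its dimension is therefore $\sum(m_i+1)\le dh$, and the claim follows.

Now let $V\subset P_e^{2d}$ be defined by $a_1^d+\cdots+a_d^d=b_1^d+\cdots+b_d^d$, which amounts to $de+1$ equations of degree $d$. Put $D=2d(e+1)-(de+1)$, and let $S_Q$ be the analogue of $S$ over $\F_Q$. By orthogonality,
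\begin{equation}\label{eq:moment}
\sum_{\alpha\in P_{de}^\vee(\F_Q)}|S_Q(\alpha)|^{2d}=Q^{-D}\#V(\F_Q).
\end{equation}
Fix $q$, $d$, and $e$, and let $Q$ vary. By the claim and (i), there are $O(Q^{dh})$ terms on the left with $h(\alpha)=h$. By Theorem \ref{thm:complete}, each of them is $O(Q^{-dh})$. So \eqref{eq:moment} is bounded independently of $Q$, and (i) gives $\dim V\le D$. Then (ii) gives $\#V(\F_q)\le d^{de+1}q^D$, and the lemma follows from \eqref{eq:moment} with $Q=q$.
\end{proof}

\subsection{Combining the two ranges}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
If $h(\alpha)\le e/2$ and $\deg(\alpha)>B$, then $h(\alpha)>B/d$ by Proposition \ref{prop:support}. By \eqref{eq:pointwise} and Lemma \ref{lem:count}, these $\alpha$ contribute
\[\ll_{q,d,n}\sum_{h>B/d}(d/\rho)^{2dh}\rho^{nh}=\sum_{h>B/d}\lambda^h\ll_{q,d,n}\lambda^{B/d}.\]
By \eqref{eq:pointwise} and Lemma \ref{lem:moment}, the $\alpha$ with $h(\alpha)>e/2$ contribute
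\[\ll_{q,d,n}\rho^{(n-2d)e/2}\sum_\alpha|S(\alpha)|^{2d}\le\rho^{(n-2d)e/2}d^{de+1}=d\lambda^{e/2}\le d\lambda^{B/d}.\qedhere\]
\end{proof}

\section{Completing the proof}\label{sec:end}

It remains to compare the major arcs with the product of local factors. The argument is standard; compare \cite[Section 3]{Sawin}. As in \cite[Section 5]{HLBirch}, we obtain the convergence of the singular series by reusing the minor arc estimate with a different degree bound.

Let $R=\prod_v\OO_v$. Embed $P_j$ in $R$ by the map $\iota_j$ whose component at $v$ is $a\mapsto a$ for $v\ne\infty$ and $a\mapsto T^{-j}a$ for $v=\infty$. Then $\iota_e(a)^d=\iota_{de}(a^d)$. An effective divisor $Z=\sum m_v[v]$ over $\F_q$ defines an ideal $I_Z=\prod_v\mm_v^{m_v}$ of $R$, and by \eqref{eq:interpolation} the map $\iota_j$ induces an isomorphism
\begin{equation}\label{eq:iso}
P_j/P_j(-Z)\cong R/I_Z\text{ whenever }\deg Z\le j+1.
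\end{equation}
Let $\Omega$ be the set of $\F_q$-linear maps $\beta\colon R\to\F_q$ that vanish on some $I_Z$, and let $\deg(\beta)$ be the least degree of such a $Z$. Let $G(\beta)$ be the average of $\psi(\beta(b^d))$ over $b\in R/I_Z$, which is the same for every such $Z$. Note that $\Omega$, $\deg(\beta)$, and $G(\beta)$ do not depend on $e$.

\begin{lem}\label{lem:major}
The map $\beta\mapsto\alpha=\beta\circ\iota_{de}$ is a bijection from $\{\beta\in\Omega\colon\deg(\beta)\le e\}$ to the major arcs. It satisfies $\deg(\alpha)=\deg(\beta)$ and $S(\alpha)=G(\beta)$.
\end{lem}

\begin{proof}
Clearly $\deg(\alpha)\le\deg(\beta)$. The difference of two such $\beta$ has degree at most $2e$, so the map is injective by \eqref{eq:iso} with $j=de$. By Lemma \ref{lem:unique} and \eqref{eq:iso}, every major arc $\alpha$ comes from a $\beta$ vanishing on $I_{Z_\alpha}$. This gives surjectivity and $\deg(\beta)\le\deg(\alpha)$. Finally, $S(\alpha)=G(\beta)$ by \eqref{eq:iso} with $j=e$.
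\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:major} and Proposition \ref{prop:tail} with any $E\ge e$ as the degree bound and with $B=e$. We obtain
\[\sum_{e<\deg(\beta)\le E}|G(\beta)|^n\ll_{q,d,n}\lambda^{e/d},\]
uniformly in $E$. Hence the series
\[\mathfrak S=\sum_{\beta\in\Omega}G(\beta)^n\psi(-\beta(\iota_{de}f))\]
converges absolutely, and its terms with $\deg(\beta)>e$ contribute $O_{q,d,n}(\lambda^{e/d})$. By Lemma \ref{lem:major}, its other terms are exactly the major arc terms of the sum in \eqref{eq:circle}. The minor arc terms of that sum contribute $O_{q,d,n}(\lambda^{e/d})$ by Proposition \ref{prop:tail}. Therefore
\[N_{e,n}(f)=q^{e(n-d)+n-1}\left(\mathfrak S+O_{q,d,n}(q^{-\theta e})\right)\text{ with }\theta=-\frac{\log_q\lambda}{d}>0.\]

To identify $\mathfrak S$, let $Z=\sum m_v[v]$. Orthogonality on $R/I_Z=\prod_v\OO_v/\mm_v^{m_v}$ gives
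\[\sum_{\beta(I_Z)=0}G(\beta)^n\psi(-\beta(\iota_{de}f))=\prod_v\ell_v^{(m_v)}(f).\]
Since $\mathfrak S$ converges absolutely, taking $Z=m[v]$ and $m\to\infty$ shows that each limit $\ell_v(f)$ exists. Now take $Z=m\sum_{v\in\Sigma}[v]$ for a finite set $\Sigma$ of closed points. Letting $m\to\infty$, and then letting $\Sigma$ exhaust the closed points, we get $\mathfrak S=\ell_{\infty,e}(f)\prod_\pi\ell_\pi(f)$.
\end{proof}

\begin{rem}
As in \cite{Sawin,HLWaring}, the product of local factors is bounded away from zero, so the error also saves a power relative to the main term. To see this, let $Q=q^{\deg v}$. Since $\rho^nq^d=(d-1)^{2d}\rho^{n-2d}<\lambda<1$, we have
\[\left((d-1)/\sqrt Q\right)^n\le\rho^{n\deg v}<Q^{-d}.\]
Non-trivial Gauss sums of degree $d$ over $\F_Q$ have size at most $(d-1)\sqrt Q$, so $\ell_v^{(1)}(f)\ge1-(Q-1)Q^{-d}$. Every non-zero solution modulo $\mm_v$ is non-singular, and Hensel's lemma gives
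\[\ell_v(f)\ge\ell_v^{(1)}(f)-Q^{1-n}\ge1-Q^{1-d}\ge1-Q^{-2}.\]
Thus $\mathfrak S\ge\prod_v(1-q^{-2\deg v})=(1-q^{-1})(1-q^{-2})$ for all $e$ and $f$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BatenkovYomdin}
D.~Batenkov and Y.~Yomdin.
On the accuracy of solving confluent Prony systems.
\emph{SIAM J. Appl. Math.}, 73:134--154, 2013.

\bibitem{Bourgain}
J.~Bourgain.
On the Vinogradov mean value.
\emph{Proc. Steklov Inst. Math.}, 296:30--40, 2017.

\bibitem{BDG}
J.~Bourgain, C.~Demeter, and L.~Guth.
Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three.
\emph{Ann. of Math. (2)}, 184:633--682, 2016.

\bibitem{BrowningVishe}
T.~Browning and P.~Vishe.
Rational curves on smooth hypersurfaces of low degree.
\emph{Algebra Number Theory}, 11:1657--1675, 2017.

\bibitem{CafureMatera}
A.~Cafure and G.~Matera.
Improved explicit estimates on the number of solutions of equations over a finite field.
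\emph{Finite Fields Appl.}, 12:155--185, 2006.

\bibitem{HLGenus}
M.~Hase-Liu.
A higher genus circle method and an application to geometric Manin's conjecture.
Preprint, 2024.

\bibitem{HLBirch}
M.~Hase-Liu.
Birch's theorem over function fields with quadratically many variables.
arXiv:2608.27285, 2026.

\bibitem{HLWaring}
M.~Hase-Liu.
The asymptotic in Waring's problem over function fields beyond twice the degree.
arXiv:2609.11888, 2026.

\bibitem{IarrobinoKanev}
A.~Iarrobino and V.~Kanev.
\emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}.
Lecture Notes in Mathematics 1721, Springer, 1999.

\bibitem{Katz}
N.~M. Katz.
Estimates for ``singular'' exponential sums.
\emph{Int. Math. Res. Not.}, 1999(16):875--899.

\bibitem{Kubota}
R.~M. Kubota.
Waring's problem for $\F_q[x]$.
\emph{Dissertationes Math.}, 117, 1974.

\bibitem{LachaudRolland}
G.~Lachaud and R.~Rolland.
On the number of points of algebraic sets over finite fields.
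\emph{J. Pure Appl. Algebra}, 219:5117--5136, 2015. arXiv:1405.3027.

\bibitem{LangWeil}
S.~Lang and A.~Weil.
Number of points of varieties in finite fields.
\emph{Amer. J. Math.}, 76:819--827, 1954.

\bibitem{LiuWooley}
Y.-R. Liu and T.~D. Wooley.
Waring's problem in function fields.
\emph{J. Reine Angew. Math.}, 638:1--67, 2010.

\bibitem{Pugin}
T.~Pugin.
\emph{An Algebraic Circle Method}.
PhD thesis, Columbia University, 2011.

\bibitem{Sawin}
W.~Sawin.
The asymptotic in Waring's problem over function fields via a singular locus in the circle method.
arXiv:2412.14053, 2024.

\bibitem{WanZhang}
D.~Wan and D.~Zhang.
Betti number bounds for varieties and exponential sums.
Preprint, 2025.

\bibitem{Wooley}
T.~D. Wooley.
Nested efficient congruencing and relatives of Vinogradov's mean value theorem.
\emph{Proc. Lond. Math. Soc. (3)}, 118:942--1016, 2019.

\bibitem{Yamagishi}
S.~Yamagishi.
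The asymptotic formula for Waring's problem in function fields.
\emph{Int. Math. Res. Not.}, 2016. arXiv:1509.01535.

\end{thebibliography}

\end{document}
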